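# Pauli Propagation Beyond the Stabilizer Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of Pauli propagation is a product of stabilizer norms, one for each gate. We show that noisy circuits remain classically simulable after these norms exceed one. For circuits with $d$ layers of noisy gates, reweighting the samples gives a cost that is independent of the width and in which the excesses of the layers add in quadrature. With noiseless Clifford gates, this raises the simulable fidelity of depolarized $T$ gates from $2^{-1/2}$ to $2^{-1/2}+\Omega(d^{-1/2})$. For arbitrary $k$-qubit gates at unlimited depth, we raise the guaranteed fidelity from exponentially small in $k$ to order $k^{-1/2}$. A constant factor higher, the problem is BQP-hard. All bounds hold for worst-case circuits.

## I. Introduction

Quasiprobability algorithms simulate a circuit by sampling paths through a set of simple operators. A gate is free if its expansion has one-norm at most one, and every other gate multiplies the sample bound by a constant. This is true of methods based on stabilizer states [2, 3] and of the Heisenberg propagation algorithm of Rall, Liang, Cook and Kretschmer [1], which samples Pauli matrices.

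Consider noiseless Clifford gates together with depolarized $T$ gates of fidelity $f$. Buhrman et al. [4] simulate these circuits for $f\lesssim0.55$, and Ref. [1] reaches $f\le2^{-1/2}$ for nonadaptive circuits. To our knowledge this remains the best worst-case guarantee in this model. Denzler et al. [5] improve thresholds by enlarging the Pauli frame, in a setting where the whole gate set is noisy, and their cost is again a product over gates. González-García et al. [6] treat circuits with noise everywhere and sparse $T$ gates, and show that truncating Pauli paths can fail in the worst case. Other truncation guarantees average over circuits or inputs [7–9]. Circuits with few noiseless non-Clifford layers are studied in [10].

Our main result is that the product of stabilizer norms can be replaced by much smaller quantities. We give two algorithms, **reweighted propagation** and **truncated propagation**, with the following properties.

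1. Let $\chi_j\in[0,1)$ measure how far noisy layer $j$ lies beyond the threshold of [1]. Then $O(\varepsilon^{-2/\omega})$ samples suffice at any width, where $\sin(\pi\omega/2)=\prod_j\cos(\pi\chi_j/2)$.
2. For unital circuits on $n$ qubits with excess $\chi\le1/2$, $O(2^{8n\chi^2}\varepsilon^{-5})$ samples suffice at any depth.
3. Arbitrary $k$-qubit channels can be simulated at any width and depth when $f\le(3ek)^{-1/2}$. This is optimal up to a constant factor unless BQP can be simulated classically.

| Noisy gates, with noiseless Cliffords | Heisenberg propagation [1] | This work |
|---|---|---|
| $T$ gates in $d\ge4$ layers | Efficient for $f\le2^{-1/2}$ | Efficient for $f\le2^{-1/2+1/(2\sqrt d)}$ |
| $t$ $T$ gates on $n$ qubits, $f=2^{-(1-\chi)/2}$ | $2^{\chi t}\varepsilon^{-2}$ samples | $2^{8\chi^2n}\varepsilon^{-5}$ samples for $\chi\le 1/2$ |
| Arbitrary $k$-qubit channels | Some gates need $f\le3^{-k/2}$ | Efficient for $f\le(3ek)^{-1/2}$, BQP-hard for $f\ge C/\sqrt k$ |

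*Table: Summary of Section III, omitting constant factors in the sample counts.*

Section II describes the algorithms and Section III analyzes them. The appendices contain a counting lemma and the hardness proof. We do not obtain an improved $T$ threshold that is independent of both width and depth.

## II. Algorithms

### A. Sampling Pauli Paths

Let $\mathcal P_n$ be the set of $n$-qubit Pauli matrices, and let $|\sigma|$ be the number of non-identity letters of $\sigma$. As in [1], define
$$\mathcal D(A)=2^{-n}\sum_{\sigma\in\mathcal P_n}|\mathrm{Tr}(\sigma A)|,\qquad \mathcal D(\Lambda^\dagger)=\max_{\sigma\in\mathcal P_n}\mathcal D(\Lambda^\dagger(\sigma)).$$
We write $\|\cdot\|$ for the operator norm. For every complex matrix $A$ and every channel $\Lambda$,
$$\mathcal D(\Lambda^\dagger(A))\le\mathcal D(\Lambda^\dagger)\,\mathcal D(A),\qquad \mathcal D(\Lambda^\dagger)\ge1,\qquad\|\Lambda^\dagger(A)\|\le\|A\|.$$

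Depolarizing noise $\mathcal N_f$ fixes $I$ and multiplies $X,Y,Z$ by $f$. A **noisy gate** is a channel on a constant number of qubits, followed by $\mathcal N_f$ on each of them. A **layer** is a set of noisy gates on disjoint qubits with a common fidelity.

Our circuits have $d$ layers with fidelities $f_j\in(0,1)$, *numbered from the output backward*. Any sequence of constant-size channels may appear before, between and after the layers. There is no classical feedforward, and idle qubits are noiseless.

We want the expectation $\langle E\rangle$ of an observable that is a tensor product of constant-size factors. The input $\rho_0$ is any state for which $\mathrm{Tr}(\sigma\rho_0)$ is efficiently computable. Arithmetic and elementary functions are counted at unit cost.

**Definition 2.1.** Choose reference fidelities $g_j\in(0,f_j]$. The **excess** $\chi_j\in[0,1)$ of layer $j$ is given by $f_j=g_j^{1-\chi_j}$. We put $a_j=\ln(1/g_j)$. The **reference cost** is
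$$M=\mathcal D(E)\prod_\Lambda\mathcal D(\Lambda^\dagger),$$
where the product runs over all channels of the circuit, with each $f_j$ lowered to $g_j$.

Run Heisenberg propagation on the reference circuit. It draws a Pauli matrix from the expansion of $E$, with probability proportional to the magnitude of its coefficient. It then applies the adjoint channels in turn, resampling in the same way after each one. The output $\hat X$ is the product of the signs, the normalizations and the final value $\mathrm{Tr}(\sigma\rho_0)$. It is unbiased for the reference circuit, and $|\hat X|\le M$.

We also record $w_j$, the number of non-identity letters on the noisy qubits of layer $j$ when the path reaches that layer. For $u\in\mathbb C^d$, put
$$F(u)=\mathbb E\Big[\hat X\exp\Big(\sum_ju_jw_j\Big)\Big].\tag{1}$$
This is the expectation value obtained by formally giving layer $j$ the fidelity $g_je^{u_j}$. In particular,
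$$\langle E\rangle=F(a_1\chi_1,\dots,a_d\chi_d).$$

### B. Reweighted Propagation

Estimating (1) directly at positive $u_j$ involves exponentially large weights. Imaginary $u_j$ contribute only phases. We therefore recover $\langle E\rangle$ from imaginary arguments, using Carleman's quenching function [11]. Related complex-analytic arguments appear in population recovery [12, 13] and in short-time simulation [14].

On $\mathbb H=\{s:\mathrm{Re}\,s>0\}$ and for $\tau\ge0$, define
$$\phi_\tau(s)=\frac{\log(s+i\tau)-\log(s-i\tau)}{\pi i}=\frac2\pi\arctan\frac\tau s .$$
Its real part is the angle subtended at $s$ by the segment $[-i\tau,i\tau]$, divided by $\pi$. Hence:

- $0\le\mathrm{Re}\,\phi_\tau\le1$, and $\phi_\tau(s)$ is real for $s>0$.
- $\mathrm{Re}\,\phi_\tau(iy)=1$ for $|y|<\tau$.
- $\phi_\tau(iy)=-\frac{2i}{\pi}\operatorname{artanh}(\tau/y)$ is imaginary for $|y|>\tau$.

Call analytic functions $u_1,\dots,u_d$ on $\mathbb H$ a **$(Y,B)$-curve** if they extend continuously to all but finitely many points of the imaginary axis and satisfy:

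1. Each $\mathrm{Re}\,u_j$ is bounded above, and $u_j(1)=a_j\chi_j$.
2. Each $u_j(iy)$ is imaginary for $|y|>Y$.
3. $|F(u(iy))|\le B$ for almost all $|y|<Y$.

Given such a curve and $0<\varepsilon\le B$, set
$$\omega=1-\frac2\pi\arctan Y,\qquad q(s)=(2B/\varepsilon)^{(1-\omega-\phi_Y(s))/\omega}.$$
One sample of reweighted propagation is produced as follows.

1. Draw $y$ with density $1/(\pi(1+y^2))$. If $|y|\le Y$, output $0$.
2. Otherwise draw $(\hat X,w)$ from the reference circuit and output
$$\hat X\cdot\mathrm{Re}\Big[q(iy)\exp\Big(\sum_ju_j(iy)\,w_j\Big)\Big].$$

**Proposition 2.2.** *The average of $N$ samples is within $\varepsilon$ of $\langle E\rangle$ with probability at least $1-\delta$ whenever*
$$N\ge\frac{8M^2}{\varepsilon^2}\Big(\frac{2B}\varepsilon\Big)^{2/\omega-2}\ln\frac2\delta .$$

*Proof.* The function $F$ is a finite sum of exponentials with exponents $w_j\ge0$. So $q(s)F(u(s))$ is bounded and analytic on $\mathbb H$. Since $\phi_Y(1)=1-\omega$, we have $q(1)=1$, and the Poisson formula gives
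$$\langle E\rangle=\int_{\mathbb R}q(iy)\,F(u(iy))\,\frac{dy}{\pi(1+y^2)}.$$
By (1), the mean of a sample is the real part of the contribution from $|y|>Y$. For $|y|<Y$ we have $|q(iy)|=\varepsilon/(2B)$, so the bias is at most $\varepsilon/2$.

For $|y|>Y$ the exponential has modulus one and $|q(iy)|=(2B/\varepsilon)^{1/\omega-1}$. Every sample therefore has magnitude at most $M(2B/\varepsilon)^{1/\omega-1}$. Hoeffding's inequality with error $\varepsilon/2$ finishes the proof. ∎

### C. Truncated Propagation

The second algorithm is the usual low-weight truncation [6, 7], with weight counted only at noisy gates. Suppose that $E$ is a Pauli matrix, that noisy gates act on at most $k$ qubits, and that all other channels are Clifford gates or resets to $|0\rangle$.

Sum all Pauli paths with $\sum_jw_j<L$ by depth-first search. A path branches only at a noisy gate on which it is not the identity. This happens fewer than $L$ times, with at most $4^k$ branches each time. The runtime is therefore $4^{kL}$ times a polynomial in the circuit size. Our contribution is a worst-case error bound, proved in Section III D.

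## III. Efficient Circuit Components

### A. Layers of Noisy Gates

The stabilizer norm controls $F$ at complex fidelities that are small enough. Complete positivity controls $F$ at all real fidelities in $(0,1]$. The two bounds can be combined in one order, leaving a single layer free to take any fidelity in the unit disc.

**Lemma 3.1.** *Suppose that for some $j$:*

- $\mathrm{Re}\,u_i\le0$ *for all $i<j$,*
- $\mathrm{Re}\,u_j\le a_j$,
- $u_i$ *is real and at most $a_i$ for all $i>j$.*

*Then $|F(u)|\le M$.*

*Proof.* Propagate $E$ backward. A layer $i<j$ acts as its reference version, preceded by multiplying each Pauli coefficient by a number of modulus at most one. The operator $A$ that reaches layer $j$ thus has $\mathcal D(A)\le M$.

Let $\Gamma$ be layer $j$ without its noise. The layer maps a Pauli matrix $\sigma$ to $(g_je^{u_j})^{w}\,\Gamma^\dagger(\sigma)$ for some integer $w\ge0$. This has operator norm at most one, so the image of $A$ has operator norm at most $M$. All remaining maps are adjoints of channels and cannot increase the operator norm. ∎

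**Theorem 3.2.** *Define $\omega\in(0,1]$ by*
$$\sin\frac{\pi\omega}2=\prod_{j=1}^d\cos\frac{\pi\chi_j}2 .\tag{2}$$
*For $0<\varepsilon\le M$, reweighted propagation estimates $\langle E\rangle$ to within $\varepsilon$, with probability at least $1-\delta$, from*
$$N=\Big\lceil2\,(2M/\varepsilon)^{2/\omega}\ln(2/\delta)\Big\rceil$$
*samples. Each sample takes one pass through the circuit.*

*Proof.* We construct a curve on which, as $|y|$ increases, the layers take turns being the free layer of Lemma 3.1. Put $x_0=0$ and
$$1+x_j=(1+x_{j-1})\sec^2\frac{\pi\chi_j}2,\qquad\tau_j=\sqrt{x_j-x_{j-1}},\qquad Y=\sqrt{x_d}.$$
Define
$$u_j(s)=a_j\,\phi_{\tau_j}\Big(\sqrt{s^2+x_{j-1}}\Big).$$
The principal square root here maps $\mathbb H$ analytically into $\mathbb H$, so $0\le\mathrm{Re}\,u_j\le a_j$. Since $\tau_j/\sqrt{1+x_{j-1}}=\tan(\pi\chi_j/2)$, we have $u_j(1)=a_j\chi_j$.

Now let $s=iy$.

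- If $y^2<x_{j-1}$, the square root is positive, so $u_j(iy)\in[0,a_j]$.
- If $y^2>x_j$, the square root is imaginary with modulus greater than $\tau_j$, so $u_j(iy)$ is imaginary.

Thus all the $u_j(iy)$ are imaginary for $|y|>Y$.

Almost every $|y|<Y$ satisfies $x_{j-1}<y^2<x_j$ for some $j$. For that $j$, the values $u_i(iy)$ are imaginary when $i<j$ and lie in $[0,a_i]$ when $i>j$. Lemma 3.1 gives $|F(u(iy))|\le M$, so we have a $(Y,M)$-curve.

Finally, $\omega=1-\frac2\pi\arctan Y$ satisfies $\sin(\pi\omega/2)=(1+x_d)^{-1/2}$, which is (2). Apply Proposition 2.2 with $B=M$. ∎

Choosing $g_j=f_j$ gives $\omega=1$ and recovers the bound of [1] up to a factor of four.

The gain comes from lowering $g_j$ until every noisy gate is free. This is always possible, because a $k$-qubit noisy gate has cost at most $\max(1,2^kg_j)$. If the other channels are also free, then $M=\mathcal D(E)$ and the sample count does not depend on the number of qubits or gates.

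The excesses enter quadratically. The function $x^{-2}\ln\sec x$ is increasing on $(0,\pi/2)$, so $\cos(\pi\chi/2)\ge4^{-\chi^2}$ for $\chi\le1/2$. Together with $\arcsin x\ge x$, this gives
$$\frac2\omega\le\pi\cdot4^{\sum_j\chi_j^2}\qquad\text{when all }\chi_j\le\tfrac12 .\tag{3}$$

### B. Depolarized $T$ Gates

A depolarized $T$ gate has cost $\max(1,\sqrt2f)$ [1]. For $f>2^{-1/2}$ we take $g_j=2^{-1/2}$, so that $\chi_j=1+2\log_2f$. Equation (3) then yields the following.

**Corollary 3.3.** *Consider a circuit with $d\ge4$ layers of depolarized $T$ gates, separated by arbitrary Clifford circuits and resets. If*
$$f\le2^{-1/2+1/(2\sqrt d)},$$
*then any Pauli expectation can be estimated from $O(\varepsilon^{-13}\ln(2/\delta))$ samples, whatever the width.*

At the upper end of this range, with $n$ gates per layer, the bound of [1] is $2^{n\sqrt d}\varepsilon^{-2}$.

There is also an elementary way to remove the dependence on width, but it is much weaker. Suppose the operator reaching layer $j$ has stabilizer norm at most $M_{j-1}$, and drop the terms with $M_{j-1}f_j^{w_j}\le\varepsilon/d$. This costs error $\varepsilon/d$ and gives
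$$dM_j/\varepsilon\le(dM_{j-1}/\varepsilon)^{1/(1-\chi_j)}.$$
The resulting sample exponent is $2\prod_j(1-\chi_j)^{-1}$, which stays bounded only for $\chi=O(1/d)$.

For example, at $f=0.72$ and $d=100$ that exponent exceeds $400$, whereas (2) gives $2/\omega<4$. The bound of [1] grows as $1.0368^t$ for $t$ gates.

Theorem 3.2 uses only two facts about Pauli matrices: they have norm at most one, and they are eigenoperators of the noise. It therefore extends to other frames [5] with these properties. It also holds for dephasing noise, with $w_j$ counting the letters $X$ and $Y$. In that case $2^{-1/2}$ is the point beyond which distillation makes *adaptive* circuits universal [15].

### C. Deep Unital Circuits

For unital circuits, the number of qubits can take the place of the depth.

**Theorem 3.4.** *Suppose that all channels are unital, $E$ is a Pauli matrix and $M=1$. Suppose that all layers share the same $f$ and $g$, with $\chi\le1/2$. Then for $\varepsilon\le1$, and at any depth,*
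$$N=\Big\lceil64\cdot2^{8n\chi^2}\varepsilon^{-5}\ln(2/\delta)\Big\rceil$$
*samples suffice.*

*Proof.* Let $a=\ln(1/g)$ and $G(u)=F(u,\dots,u)$. By Lemma 3.1, $|G|\le1$ on the imaginary axis and on $[0,a]$.

For $\mathrm{Re}\,u\le a$, every map in the propagation contracts the Hilbert–Schmidt norm. Hence $|G(u)|\le2^{n/2}$ there.

Consider the quarter disc $|u|<a$, $0<\arg u<\pi/2$, and put $v=u^2/a^2$. The harmonic function
$$h(u)=\frac2\pi\arg\frac{1+v}{1-v}$$
equals $1$ on the arc and $0$ on the two radii, and it satisfies $h\le\frac4\pi|v|$. The maximum principle for $\log|G|$ gives $|G|\le2^{nh/2}$. By conjugation symmetry,
$$|G(u)|\le2^{2n|u|^2/(\pi a^2)}\qquad\text{for }|u|\le a,\ \mathrm{Re}\,u\ge0 .$$

Now take $Y=4/3$ and, for every layer,
$$u_j(s)=2a\chi\,\frac{\sqrt{s^2+Y^2}-s}{Y}.$$
This function is bounded on $\mathbb H$ and equals $a\chi$ at $s=1$. At $s=iy$ it is imaginary for $|y|>Y$. For $|y|<Y$ it has modulus $2a\chi\le a$ and nonnegative real part.

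So it is a $(Y,B)$-curve with $B=2^{8n\chi^2/\pi}$ and $\omega>2/5$. By Proposition 2.2, $64B^3\varepsilon^{-5}\ln(2/\delta)$ samples suffice, and $B^3\le2^{8n\chi^2}$. ∎

In particular, depolarized $T$ circuits of any polynomial size can be simulated in polynomial time for $f\le2^{-1/2}+O(\sqrt{\log n/n})$.

### D. Many-Qubit Channels

For larger gates, the threshold can be raised independently of both width and depth. We work in the setting of Section II C, with a common fidelity $f$. For $k\ge2$, define
$$f_k=\sqrt{\frac{(k-1)^{k-1}}{3k^k}}>\frac1{\sqrt{3ek}}.$$
Thus $f_2=1/\sqrt{12}$, $f_3=2/9$ and $f_4=3/16$.

**Theorem 3.5.** *For $f<f_k$, discarding all paths of weight at least $L$ changes the propagated observable by at most $(f/f_k)^L$ in operator norm. For fixed $k$ and $f<f_k$, truncated propagation therefore computes $\langle E\rangle$ to within $\varepsilon$ deterministically, in time polynomial in the circuit size and $1/\varepsilon$.*

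*Proof.* A **pattern** $A$ assigns a Pauli letter to every occurrence of $\mathcal N_f$. Let $|A|$ count its non-identity letters. Let $E_A$ be the propagated observable when each $\mathcal N_f$ is replaced by the projection onto the assigned letter. The true propagated observable is $\sum_Af^{|A|}E_A$.

Next replace each $\mathcal N_f$ by conjugation with a Pauli matrix, and call this choice $e$. The result is a physical circuit, so its propagated observable $E(e)$ has norm at most one. Moreover
$$E(e)=\sum_A(-1)^{\langle A,e\rangle}E_A,$$
where $\langle\cdot,\cdot\rangle$ is the symplectic form. Averaging over $e$, Parseval's identity gives, for all unit vectors $\alpha,\beta$,
$$\sum_A|\langle\alpha|E_A|\beta\rangle|^2\le1.\tag{4}$$

Appendix A shows that few patterns occur:
$$\sum_{A:\,E_A\ne0}f_k^{2|A|}\le1.\tag{5}$$
Cauchy–Schwarz with (4) and (5) gives
$$\Big\|\sum_{|A|\ge L}f^{|A|}E_A\Big\|\le\Big(\sum_{|A|\ge L,\ E_A\ne0}f^{2|A|}\Big)^{1/2}\le(f/f_k)^L .$$
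Take $L=\lceil\ln(1/\varepsilon)/\ln(f_k/f)\rceil$. ∎

This improves the guarantee of [1] over all $k$-qubit channels, for every $k\ge2$. Let $W=(X+Y+Z)/\sqrt3$.

- For $k\ge3$, choose a unitary with $U^\dagger Z_1U=W^{\otimes k}$. The noisy gate costs at least $3^{k/2}f$, and $3^{-k/2}<f_k$.
- For $k=2$, let $\Pi=(I+W)/2$. Take a channel that measures $I-2\,\Pi\otimes\Pi$ and records the result in one qubit. It costs at least $(2+\sqrt3)f$, and $2+\sqrt3>\sqrt{12}$.

Stabilizer propagation also needs exponentially small $f$. For Haar-random $U$, let $V=U^\dagger Z_1U$. Concentration of measure and a union bound over the $2^{O(k^2)}$ stabilizer states show that, with high probability, they all have $|\langle V\rangle|=O(k2^{-k/2})$. The same bound then holds for $Z_1\otimes V^T$ on every stabilizer mixture. The Choi state of the noisy gate gives this observable the value $f$, so its robustness of magic is $\Omega(f2^{k/2}/k)$.

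The placement of the noise matters. For noise applied *before* a unitary, Cauchy–Schwarz already bounds the cost by $\max\big(1,\sqrt{(1+3f^2)^k-1}\big)$. Noise applied after a gate, as in [1], cannot in general be moved through noiseless Cliffords to the inputs of the next gate.

The scale $k^{-1/2}$ is familiar from the bounds of Evans and Schulman [16] and Kempe et al. [17]. Those works show that circuits whose multi-input gates are all noisy forget their inputs. Circuits with noiseless Cliffords need not forget, but the same scale marks their loss of quantum power.

**Theorem 3.6.** *There is a constant $C$ with the following property. For each $k$ there is a finite set of $k$-qubit unitaries such that, for every $f\in[C/\sqrt k,1]$, estimating $\langle Z_1\rangle$ to within $f/4$ is BQP-hard for circuits of these noisy gates and noiseless Cliffords on input $|0^n\rangle$.*

The proof is in Appendix B.

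## Conclusion

The stabilizer norm ignores the fact that a physical circuit keeps observables bounded. Using this fact gives a width-independent sample bound beyond the threshold of [1], and it determines the threshold for $k$-qubit gates up to a constant factor. It remains open whether some fixed $f>2^{-1/2}$ permits polynomial-time simulation of depolarized $T$ circuits at all widths and depths.

## Appendix A: Counting Patterns

Identify Pauli matrices up to sign with vectors over $\mathbb F_2$. Put $\lambda=k/(k-1)$ and $z=f_k^2$, so that $3z=(\lambda-1)\lambda^{-k}$.

**Lemma A.1.** *Every affine subspace $R\subseteq\mathbb F_2^{2k}$ of dimension $r$ satisfies*
$$\mathbf 1[I\in R]+\lambda^k\sum_{\sigma\in R\setminus\{I\}}z^{|\sigma|}\le\lambda^{r/2}.$$

*Proof.* First suppose $I\in R$. The case $r=0$ is trivial. For $r=1$, use $\lambda^kz=(\lambda-1)/3\le\sqrt\lambda-1$.

For $r\ge2$, choose the letters of $\sigma\in R$ one qubit at a time. At qubit $i$ there are $2^{r_i}$ options, where $r_i\in\{0,1,2\}$ does not depend on the earlier choices and $\sum_ir_i=r$. The weights of these options sum to at most $1$, $1+z$ and $1+3z$, respectively. Since $(1+z)^2\le1+3z$,
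$$\sum_{\sigma\in R}z^{|\sigma|}\le(1+3z)^{r/2}.$$
The function $((1+x)^{r/2}-1)/x$ is nondecreasing for $x>0$, and $3z\le\lambda-1$. Therefore
$$\lambda^k\big((1+3z)^{r/2}-1\big)\le\frac{3z\lambda^k}{\lambda-1}\big(\lambda^{r/2}-1\big)=\lambda^{r/2}-1 .$$

Now suppose $I\notin R$. Applying the first case to the linear span of $R$ bounds the left side by $\lambda^{(r+1)/2}-1$. This is at most $\lambda^{r/2}$ provided that
$$\lambda^{r/2}(\sqrt\lambda-1)\le1.$$
The condition holds for $k\ge3$, because $\lambda^{r/2}\le\lambda^k\le27/8$ and $\sqrt\lambda-1\le1/4$. It also holds for $k=2$ and $r\le2$.

In the remaining case $k=2$, $r=3$, the left side is at most $4((1+3z)^2-1)=9/4<2^{3/2}$. ∎

*Proof of (5).* We prove a more general claim by induction on the number of channels left to propagate through. Suppose the current operator has its Pauli support in an affine subspace $K$. Then the sum of $z^{|A|}$, over patterns on the remaining gates that give a nonzero result, is at most $\lambda^{\dim K/2}$.

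With no channels left, the sum is at most one. A Clifford gate maps $K$ to an affine space of the same dimension. A reset restricts $K$ by one linear condition and then applies a linear map, so it does not increase the dimension.

At a noisy gate, let $R$ be the restriction of $K$ to the gate's qubits, and let $r=\dim R$. The pattern $\sigma$ at this gate must lie in $R$. Projecting onto $\sigma$ leaves an affine space of dimension $\dim K-r$.

- If $\sigma=I$, the gate acts trivially, because adjoint channels fix the identity.
- Otherwise the gate changes only its own qubits and adds at most $2k$ dimensions.

By the induction hypothesis and Lemma A.1, the total is at most
$$\lambda^{(\dim K-r)/2}\Big(\mathbf 1[I\in R]+\lambda^k\sum_{\sigma\in R\setminus\{I\}}z^{|\sigma|}\Big)\le\lambda^{\dim K/2}.$$
A single Pauli matrix has $\dim K=0$, which gives (5). ∎

## Appendix B: Hardness at Fidelity $C/\sqrt k$

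We use two standard results. Both hold for all error rates up to some absolute constant $\eta_0>0$.

- **Quantum fault tolerance [18].** A quantum circuit can be efficiently compiled into one over a fixed finite set of gates on at most three qubits, using fresh ancillas and no intermediate measurements. Its answer is read by a majority vote over output qubits. If each location suffers an arbitrary fault independently with probability at most $\eta_0$, the answer's distribution changes by at most $0.01$.
- **Classical fault tolerance [19].** A Boolean circuit can be efficiently compiled into one with fan-in at most three. If each gate's output is flipped independently with probability at most $\eta_0$, its single output is wrong with probability at most $0.1$.

*Proof of Theorem 3.6.* Take $C\ge8$, so that we may assume $k\ge64$. Let $m$ be the largest odd integer with $12m+6\le k$. Then $m\ge k/24$.

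Store a classical bit in a **bundle** of $m$ qubits, whose value is their majority. When a noisy gate writes $m$ copies of a bit, each copy is flipped independently with probability $(1-f)/2$. The bundle then has the wrong value with probability
$$\eta\le e^{-mf^2/2}\le e^{-C^2/48},$$
independently of all other bundles. Choose $C$ so that $7\eta\le\eta_0$.

Represent a simulated qubit by a data qubit and two bundles with values $x,z$. The simulated state is $X^xZ^z$ applied to the data. Fresh qubits have all-zero bundles.

We apply a gate $V$ on up to three qubits by teleportation [20]. Prepare one noiseless Bell pair per qubit. Then use a single noisy unitary that does the following:

1. It applies each correction $X^xZ^z$, controlled on the bundle majorities.
2. It applies $V$.
3. It rotates each data qubit, together with half of its Bell pair, from the Bell basis to the computational basis.
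4. It copies each resulting bit into a fresh bundle.

This unitary acts on at most $12m+6$ qubits and can be padded to $k$. Afterward we keep only the new bundles and the other halves of the Bell pairs.

Those halves hold the output of $V$, up to the Pauli correction written in the bundles. They were not touched by the gate, so they suffer no noise. The only errors are wrong bundle values. These act as Pauli faults after $V$, with total probability at most $6\eta$, independently for different gates.

Start from a BQP circuit with error at most $0.1$, and run its fault-tolerant version in this way. For each output qubit, one more noisy gate writes the corrected measurement outcome into a bundle. This adds a fault of probability $\eta$ at that location.

Compute the final majority with the fault-tolerant Boolean circuit. Each Boolean gate is one noisy unitary that reads up to three bundles and writes a new one. Fan-out is performed exactly by noiseless CNOTs.

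The last bundle's value $b$ is the correct answer with probability at least $3/4$. Copy $b$ into a final bundle using one more noisy gate, and call one of its qubits qubit 1. Then
$$\langle Z_1\rangle=f\,\mathbb E(-1)^b .$$
This has magnitude at least $f/2$ and its sign gives the answer, so an estimate to within $f/4$ decides the problem. ∎
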